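# A disentangling length for regions of arbitrary shape in holography at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parallel strips in a thermal holographic state lose their mutual information beyond a critical separation. We prove that the same is true of regions of arbitrary shape and topology, including regions that surround or interlock one another. For neutral and charged AdS black branes in any dimension, the Ryu–Takayanagi mutual information is exactly zero whenever the distance between the regions exceeds $1/(2T)$. For the neutral brane this is optimal to within a factor of five in every dimension, and a factor of two at large dimension. The bound follows from a general inequality for planar backgrounds obeying the null energy condition, whose constant is optimal. A second bound needs no energy condition and covers Lifshitz and hyperscaling-violating backgrounds. We also show that strips do not determine the range of correlations in general. Near extremality, in $d\ge4$, this range grows like $\log(1/T)$ while the strip threshold stays bounded.

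## 1 Introduction

In gauge-gravity duality, the Ryu–Takayanagi (RT) formula [1] gives the entanglement entropy of a boundary region as the area of a minimal surface. This entropy depends on the ultraviolet cutoff and, in a thermal state, contains a volume term. For separated regions both contributions drop out of the mutual information $I(A:B)$, which controls the connected correlators between $A$ and $B$ [2].

At leading order in large $N$ the mutual information can vanish exactly [3]. Fischler, Kundu and Kundu [4] mapped out this disentangling transition at temperature $T$ for two equal parallel strips, in AdS, Lifshitz and hyperscaling-violating black branes. In a $d$-dimensional CFT they found that strips of any width are uncorrelated once their separation exceeds $b_d/T$, for a number $b_d$. They expected the transition to survive for other shapes and left the question open.

Other work has dealt with particular configurations. Strips have been studied at finite charge [5, 6], in arrays [7], and through closed-form entropies [8]. In the vacuum, various shapes have been treated numerically in $d=3$ [9], pairs of balls have been treated at large $d$ [10], and the threshold for two balls has recently been bounded using entropy inequalities [11]. Since mutual information grows under inclusion, the strip result also covers regions on opposite sides of a flat slab, such as two convex regions. It says nothing about regions that surround or interlock each other. To our knowledge, no bound for general pairs has been given in $d>2$.

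In this article we prove such a bound. For AdS black branes it reads
$$
\operatorname{dist}(A,B)>\frac1{2T}\quad\Longrightarrow\quad I(A:B)=0, \tag{1.1}
$$
with no dependence on shape, size, charge or dimension. We also find that the general problem cannot be reduced to strips: curved gaps can carry correlations over an arbitrarily large multiple of the strip threshold.

The proof uses bit threads [12, 13]. We fill the gap between $A$ and $B$ with minimal surfaces, which are the level sets of a least gradient function [14], and consider the flow that crosses them. The null energy condition keeps these surfaces apart in the optical metric. This is a static counterpart of entanglement wedge nesting [15], and the curvature condition involved is the one studied in [16]. The new step is to use this spacing to reverse the direction of the flow inside the gap without violating its norm bound. Such a reversal forces the RT surface to disconnect.

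Section 2 sets up the problem and states the results. Section 3 proves the general inequality and applies it to CFTs. Section 4 treats other backgrounds, and section 5 concludes. Three appendices contain a gradient estimate and the constructions behind the lower bounds.

## 2 Mutual information, the disentangling length and a summary

We consider static planar metrics
$$
ds^2=a(\zeta)^2\left(-c(\zeta)^2dt^2+d\zeta^2+dy^2\right),\qquad y\in\mathbb R^n,\quad n=d-1\ge1 . \tag{2.1}
$$
The boundary is at $\zeta=0$ and the horizon at $\zeta=H$. The function $a$ is smooth, positive and nonincreasing, and $c$ is the local speed of light. Area on a time slice is Euclidean area weighted by $\Omega=a^n$, and we write $\Omega_h=\Omega(H)$. All gradients, norms and integrals below are Euclidean in $(\zeta,y)$. We set $4G_N=1$.

Place a cutoff at $\zeta=\epsilon$ and let $M=[\epsilon,H]\times\mathbb R^n$. For a bounded measurable $X\subset\mathbb R^n$ and a compactly supported $w:M\to[0,1]$, define
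$$
E_X[w]=\int_M\Omega|\nabla w|+\int_{\zeta=\epsilon}\Omega\,|w-1_X|+\int_{\zeta=H}\Omega\,w . \tag{2.2}
$$
When $w$ is the indicator of a bulk region, this is the area of the surface which, together with $X$, bounds that region. The last two terms count the parts lying on the cutoff and on the horizon. The RT entropy is $S(X)=\inf_wE_X[w]$, and
$$
I(A:B)=S(A)+S(B)-S(A\cup B). \tag{2.3}
$$

We use the following standard facts [13, 17, 18]. The infimum is the same over smooth functions, functions of bounded variation, and indicators. It is attained by a region, which we call a wedge of $X$. Cutting and pasting wedges shows that $I\ge0$ and that $I$ grows under inclusion. Finally, a *flow* is a divergence-free field $J$ with $|J|\le\Omega$, and the divergence theorem gives
$$
S(X)\ge\int_XJ_\zeta(\epsilon,y)\,dy \tag{2.4}
$$
for every flow.

We call $A$ and $B$ *disentangled* if $I(A:B)=0$ for all sufficiently small $\epsilon$. The *disentangling length* $\xi$ is the smallest number such that all bounded $A,B$ with $\operatorname{dist}(A,B)>\xi$ are disentangled. By induction, $S$ is then additive on any finite family of regions whose mutual distances exceed $\xi$. We write $x_c$ for the critical separation of two very wide strips, so that $x_c\le\xi$.

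For the metric (2.1), the null energy condition in the radial and transverse directions is
$$
\left(\frac{(1/a)'}{c}\right)'\ge0,\qquad(\Omega c')'\ge0 . \tag{2.5}
$$

**Theorem 1.** *Let $c$ be smooth and nonincreasing on $(0,H)$, with $0<c\le1$. Assume (2.5), and assume $\liminf_{\zeta\to0}(-\zeta\Omega'/\Omega)\ge1$. Then*
$$
\xi\le\pi\ell,\qquad\ell=\sup_{0<\zeta<H}\ \frac1{c(\zeta)\Omega(\zeta)}\int_\zeta^H\Omega . \tag{2.6}
$$
*This also holds for horizonless backgrounds with $H=\infty$ and no horizon term in (2.2). Equality is attained in that class, so the constant $\pi$ cannot be lowered.*

For asymptotically AdS metrics the lower limit in the hypothesis equals $n$. Our main application is to the black branes
$$
ds^2=\frac1{r^2}\left(-f\,dt^2+\frac{dr^2}f+dy^2\right),\qquad f=1-(1+Q)\frac{r^d}{r_h^d}+Q\,\frac{r^{2d-2}}{r_h^{2d-2}} . \tag{2.7}
$$
Here $Q\ge0$ is proportional to the squared charge, with $Q=0$ if $d=2$. The temperature is given by $4\pi Tr_h=d-(d-2)Q>0$.

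**Corollary.** *For the branes (2.7), $\xi\le1/(2T)$. For $Q=0$, with $b_d=Tx_c$,*
$$
\frac1{10}<b_d\le T\xi\le\frac12\quad\text{for all }d\ge2,\qquad\liminf_{d\to\infty}b_d\ge\frac14 . \tag{2.8}
$$

The next bound uses only the monotonicity of $a$.

**Theorem 2.** *For every background (2.1) with finite $H$, we have $\xi\le2dH$.*

It has the correct order of magnitude near extremality, where strips give the wrong answer.

**Theorem 3.** *Consider (2.7) with $d\ge4$, and let $T\to0$ at fixed $r_h$. Then $x_c/r_h$ stays bounded, whereas*
$$
C_1\log\frac1{Tr_h}\le\frac\xi{r_h}\le C_2\log\frac1{Tr_h} \tag{2.9}
$$
*for positive constants $C_1,C_2$ that depend only on $d$.*

## 3 Disentangling in relativistic CFTs

We first prove Theorem 1 and then evaluate $\ell$ for the branes (2.7).

### 3.1 Minimal surfaces across the gap

Let $\operatorname{dist}(A,B)\ge x>\pi\ell$. Choose $x_0$ and $L>1$ with $\pi\ell L<x_0<x$. Mollifying $\max\{x/2-\operatorname{dist}(y,A),\,-x/2\}$ on the scale $(x-x_0)/2$ gives a smooth function $\varphi(y)$ with
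$$
|\nabla\varphi|\le1,\qquad\varphi\ge x_0/2\ \text{ on }A,\qquad\varphi\le-x_0/2\ \text{ on }B . \tag{3.1}
$$
It is constant outside a bounded set and satisfies $|\varphi|\le x/2$. Its second derivatives are bounded in terms of $n$ and $x-x_0$ alone.

Fix a smooth competitor $w$ for $S(A\cup B)$. We identify $y$ periodically, on a torus $\mathbb T^n$ large enough to contain $A$, $B$ and the supports of $w$ and $\nabla\varphi$. We also stop at a stretched horizon $H_1<H$, and work on $M_1=[\epsilon,H_1]\times\mathbb T^n$.

**Lemma 1.** *There is an $\epsilon_0>0$, depending only on the background and on $x,x_0,L$, with the following property. For $\epsilon<\epsilon_0$, all $H_1$ sufficiently near $H$, and all $\eta>0$, there are a smooth function $u$ and a smooth flow $J$ on $M_1$ such that*

1. *$u=\varphi$ at $\zeta=\epsilon$, and $c|\nabla u|\le L$ everywhere;*
2. *$J_\zeta=0$ at $\zeta=H_1$;*
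3. *$J$ is parallel to $\nabla u$, and $\Omega|\nabla u|-J\cdot\nabla u\le\eta(1+L^2)\,\Omega/c$.*

The proof is in appendix A. The lemma is a smooth version of a simple picture. The level sets of $u$ are minimal surfaces, anchored on the level sets of $\varphi$ and free to end on the horizon. The flow $J$ crosses them at full capacity. Property 1 says that, up to the factor $L$, light takes at least as long to travel between two of them in the bulk as on the boundary.

### 3.2 Reversing the flow

Write $J=(J_\zeta,J_y)$ and introduce the horizontal vector
$$
\Psi(\zeta,y)=\int_\zeta^{H_1}J_y\,d\zeta' .
$$
Since $\operatorname{div}J=0$ and $J_\zeta(H_1)=0$, it is a stream function for $J$. The bound $|J|\le\Omega$ and the definition of $\ell$ control its size:
$$
J=(\nabla_y\!\cdot\Psi,\,-\partial_\zeta\Psi),\qquad|\Psi|\le\ell\,c\,\Omega . \tag{3.2}
$$

Put $u_0=\pi\ell L/2$, so that $u_0<x_0/2$. Let $p(u)=\sin(u/\ell L)$ for $|u|\le u_0$, and let $p=\pm1$ for $\pm u\ge u_0$. We multiply the stream function by $p(u)$:
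$$
\tilde J=\big(\nabla_y\!\cdot(p\Psi),\,-\partial_\zeta(p\Psi)\big)=pJ+p'(u)\,Y,\qquad Y=\big(\Psi\cdot\nabla_yu,\ -\Psi\,\partial_\zeta u\big). \tag{3.3}
$$
The field $\tilde J$ is Lipschitz, and its form makes it divergence-free.

We have $Y\cdot\nabla u=0$, so $Y$ is orthogonal to $J$. By (3.2) and property 1, $|Y|\le|\Psi||\nabla u|\le\ell L\,\Omega$. Therefore
$$
|\tilde J|^2\le\Omega^2\left(p^2+\ell^2L^2p'^2\right)=\Omega^2 . \tag{3.4}
$$
Thus $\tilde J$ is a flow. It equals $J$ where $u\ge u_0$, and it equals $-J$ where $u\le-u_0$.

### 3.3 Cutting the surface

Choose a smooth nondecreasing function $\chi$ that vanishes below $u_0$ and equals $1$ above $x_0/2$. Set
$$
w_A=\chi(u)\,w,\qquad w_B=\chi(-u)\,w,\qquad\chi_0=1-\chi(u)-\chi(-u)\in[0,1].
$$
Let $E^1$ denote (2.2) with $H$ replaced by $H_1$. On the cutoff surface, (3.1) gives $\chi(u)=1$ on $A$ and $\chi(-u)=1$ on $B$. The product rule then yields
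$$
E^1_A[w_A]+E^1_B[w_B]\le E^1_{A\cup B}[w]-\mathcal A_-+\mathcal A_+ , \tag{3.5}
$$
where the area removed and the area added are
$$
\mathcal A_-=\int_{M_1}\Omega\chi_0|\nabla w|+\int_{\partial M_1}\Omega\chi_0w,\qquad
\mathcal A_+=\int_{M_1}\Omega\,w\,\big[\chi'(u)+\chi'(-u)\big]|\nabla u| .
$$

We have $\tilde J=J$ on the support of $\chi'(u)$, and $\tilde J=-J$ on the support of $\chi'(-u)$. Hence
$$
-\tilde J\cdot\nabla\chi_0=\big[\chi'(u)+\chi'(-u)\big]\,J\cdot\nabla u .
$$
Using property 3, integrating by parts, and then using (3.4), we find
$$
\begin{aligned}
\mathcal A_+&\le-\int_{M_1}w\,\tilde J\cdot\nabla\chi_0+O(\eta)\\
&=\int_{M_1}\chi_0\,\tilde J\cdot\nabla w-\int_{\partial M_1}\chi_0w\,\tilde J\cdot\hat n+O(\eta)\ \le\ \mathcal A_-+O(\eta).
\end{aligned}\tag{3.6}
$$
The constant in $O(\eta)$ is independent of $u$, and is finite because $c(H_1)>0$.

Extended by zero to $\zeta>H_1$, the functions $w_A$ and $w_B$ are competitors for $S(A)$ and $S(B)$, with the costs appearing in (3.5). Sending $\eta\to0$ gives
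$$
S(A)+S(B)\le E^1_{A\cup B}[w].
$$
Now let $H_1\to H$ and take the infimum over $w$. We obtain $I(A:B)\le0$, and so $I(A:B)=0$ for every $\epsilon<\epsilon_0$. If $H=\infty$, we simply take $H_1$ beyond the support of $w$. This proves (2.6).

### 3.4 AdS black branes

The metric (2.7) has the form (2.1) with $a=1/r$, $c=\sqrt f$ and $d\zeta=dr/\sqrt f$. Writing $\sigma=r/r_h$, we find
$$
\frac{(1/a)'}c=1,\qquad\Omega c'=\frac{2(d-1)Q\,\sigma^{d-2}-d(1+Q)}{2r_h^d}.
$$
The second expression is nondecreasing, and it is negative because $T>0$. All hypotheses of Theorem 1 therefore hold. Next,
$$
-\frac{(c\Omega)'}\Omega=\frac{nf}r-\frac12\frac{df}{dr}=\frac1r\left[d-1-\frac{d-2}2(1+Q)\,\sigma^d\right]\ge2\pi T . \tag{3.7}
$$
The inequality holds because the bracket is nonincreasing in $\sigma$ and equals $2\pi Tr_h$ at the horizon.

Since $c\Omega$ vanishes at the horizon, integrating (3.7) gives $c\Omega\ge2\pi T\int_\zeta^H\Omega$. Hence $\ell\le1/(2\pi T)$ and
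$$
\xi\le\frac1{2T}.
$$

The lower bounds in (2.8) come from strips and are derived in appendix B. There we also show that the gapped background $a=1/\sinh\zeta$, $c=1$ has $\xi=\pi\ell=\pi/n$ exactly. This completes the proofs of Theorem 1 and the Corollary.

## 4 Other backgrounds

### 4.1 A bound without energy conditions

Theorem 2 follows from a calibration argument of a standard type. For a region $U\subset M$, we call the part of $\partial U$ on the cutoff its *base*. We call the part on neither the cutoff nor the horizon its *side*.

**Lemma 2.** *Let $U$ be a bounded Lipschitz region carrying a smooth field $v$. Suppose that $|v|\le1$, that $v$ is the outward unit normal on the side, and that $\operatorname{div}(\Omega v)<0$ in the interior. Then, up to sets of measure zero:*

1. *if the base is disjoint from $X$, every wedge of $X$ is disjoint from $U$;*
2. *if the base lies in $X$ and $U$ does not reach the horizon, every wedge of $X$ contains $U$.*

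*Proof.* Let $w$ be the indicator of a wedge. The divergence theorem gives
$$
\int_{\rm side}\Omega w\le\int_U\Omega|\nabla w|+\int_{\partial U\cap\partial M}\Omega w+\int_Uw\operatorname{div}(\Omega v).
$$
In case 1, setting $w=0$ in $U$ adds at most the left side to $E_X$, and removes the first two terms on the right. Minimality then forces the last term to vanish, so $w=0$ in $U$. In case 2, apply the same argument to $1-w$. ∎

Now put $\psi=1-\zeta/H$ and $\varrho(\zeta)=H(n-\log\cos\psi)$. Then $\varrho'=-\tan\psi$ and $nH\le\varrho<dH$. On the tube $U=\{|y-y_0|<\varrho(\zeta)\}$, take
$$
v=\left(\sin\psi,\ \frac{y-y_0}\varrho\cos\psi\right). \tag{4.1}
$$
This field has $|v|\le1$ and is the outward unit normal on the side. For $\zeta<H$,
$$
\operatorname{div}(\Omega v)=\Omega'\sin\psi+\Omega\cos\psi\left(\frac n\varrho-\frac1H\right)<0 .
$$

Suppose $x=\operatorname{dist}(A,B)>2dH$, and let $\Gamma=\{y:\operatorname{dist}(y,A)=x/2\}$. For each $y_0\in\Gamma$, the base of the tube misses $A\cup B$. By Lemma 2, a wedge of $A\cup B$ avoids the $nH$-neighbourhood of $\Gamma$ at every depth.

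The wedge therefore splits into two separated parts, lying over $\operatorname{dist}(y,A)<x/2$ and $\operatorname{dist}(y,A)>x/2$. These are competitors for $A$ and $B$, and their areas sum to $S(A\cup B)$. Hence $I(A:B)=0$, which proves Theorem 2.

### 4.2 Lifshitz and hyperscaling-violating backgrounds

The non-relativistic branes considered in [4] have spatial metric and temperature
$$
r^{2\theta/n-2}\left(\frac{dr^2}f+dy^2\right),\qquad f=1-\left(\frac r{r_h}\right)^\gamma,\qquad T=\frac\gamma{4\pi r_h^z},
$$
with $\theta\le d-2$. Thus $\Omega=r^{-m}$, where $m=n-\theta\ge1$. The depth of the horizon is $H=r_h\,\mathrm B(1/\gamma,1/2)/\gamma$, where $\mathrm B$ is the Euler beta function. Theorem 2 gives
$$
\xi\le\frac{2d}\gamma\,\mathrm B\!\left(\frac1\gamma,\frac12\right)\left(\frac\gamma{4\pi T}\right)^{1/z}. \tag{4.2}
$$
This establishes the transition for arbitrary shapes throughout the family. It includes the case $\theta=d-2$, where the area law is violated logarithmically.

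In part of the family we can do better. The entropy depends only on $a$, so the function $c$ in Theorem 1 need not be the physical speed of light. The choice $c=\sqrt f$ satisfies (2.5) when $\theta\le0$ and $\gamma\le m+1$. In that range $\gamma\le2m$, and so
$$
-\frac{(c\Omega)'}\Omega=\frac{mf+\frac\gamma2(1-f)}r\ge\frac\gamma{2r_h},\qquad\text{whence}\qquad\xi\le\frac{2\pi r_h}\gamma . \tag{4.3}
$$
The Lifshitz brane of [4] has $d=3$, $\theta=0$ and $z=\gamma=2$. For it, (4.3) gives $\xi\le\sqrt{\pi/2T}\approx1.25/\sqrt T$ for all shapes. The estimate for strips in [4] is $0.261/\sqrt T$.

### 4.3 Near-extremal branes

Set $r_h=1$ in (2.7). Near the horizon and near extremality, $f\approx4\pi T(1-r)+d(d-1)(1-r)^2$. Hence
$$
H=\frac{\log(1/T)}{\sqrt{d(d-1)}}+O(1). \tag{4.4}
$$
Theorem 2 now gives the upper bound in (2.9). Appendix B shows that $x_c$ stays bounded, in agreement with [5].

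For the lower bound we place $A$ inside spherical cavities of $B$. Along the throat, the threads running from $B$ to the horizon have room to spread underneath a cavity whose radius is of order $H$. Then $B$ alone accounts for the full horizon area, and adding $A$ to it lowers the entropy. Appendix C constructs this flow and completes the proof of Theorem 3.

Logarithms of $T$ also arise from the throat in the mutual information between the two sides of a near-extremal black hole [19, 20]. Here both regions lie on the same boundary.

## 5 Conclusions and outlook

The disentangling transition found for strips in [4] holds for all pairs of regions. In the thermal state of a holographic CFT with bulk metric (2.7), no choice of shapes produces leading-order mutual information across a distance greater than $1/(2T)$. The two ingredients are the null energy condition, which spaces out nested minimal surfaces, and the surface gravity, which bounds the stream function of the threads.

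We have not determined $\xi$ exactly for the neutral brane, where $T\xi$ lies between $b_d$ and $1/2$. It is possible that $T\xi=b_d$. Theorem 3 shows that a proof of this would need more than the null energy condition. Our construction for Theorem 3 also does not cover $d=3$.

All our statements concern the classical RT entropy on a static slice, and we do not bound the subleading contribution of bulk fields. It would be interesting to know whether the flow reversal (3.3) has a covariant version that limits the range of correlations after a quench.

## Appendix A. Proof of Lemma 1

Let $G(s)=\sqrt{s^2+\eta^2}+\eta s^2/2$. We define $u$ as the minimizer of
$$
\int_{M_1}\frac\Omega c\,G(s),\qquad s=c|\nabla u|,
$$
subject to $u=\varphi$ at $\zeta=\epsilon$. On $M_1$ the integrand is smooth and uniformly convex in $\nabla u$, with bounded Hessian. The minimizer is therefore unique and smooth up to the boundary [21]. With $\nu=\nabla u/|\nabla u|$, it satisfies
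$$
\operatorname{div}\big(\Omega\,G'(s)\,\nu\big)=0,\qquad\partial_\zeta u=0\ \text{ at }\zeta=H_1 . \tag{A.1}
$$
The field $G'(s)\nu$ is smooth even where $\nabla u=0$.

We will show that $s\le L$. Granting this, set $J=\Omega G'(s)\nu/(1+\eta L)$. It is a flow, because $G'(s)\le1+\eta L$, and it has property 2. The inequality $sG'(s)\ge s-\eta$ gives property 3.

We use the notation
$$
\omega=\log\Omega,\quad k=\frac{c'}c\le0,\quad\mu=\nu_\zeta,\quad h=\frac{sG''}{G'},\quad\alpha^{ij}=\delta^{ij}-(1-h)\nu^i\nu^j .
$$
Since $G'$ is increasing and concave with $G'(0)=0$, we have $0<h\le1$. Where $\nabla u\ne0$, equation (A.1) can be written in either of the forms
$$
\alpha^{ij}\partial_i\partial_ju+(\omega'+hk)\,\partial_\zeta u=0, \tag{A.2}
$$
$$
\operatorname{div}\nu+\omega'\mu=-h\,\partial_\nu\log s . \tag{A.3}
$$

**The stretched horizon.** Solutions of (A.1) obey a comparison principle, as one sees by testing with the positive part of their difference. Comparing $u$ with constants and with its horizontal translates gives $|u|\le x/2$ and $|\nabla_yu|\le1$. Hence $s\le1$ at $\zeta=H_1$.

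**The cutoff.** Choose $\zeta_0<H$ such that $-\zeta\omega'\ge3/4$ on $(0,\zeta_0]$. Take $\epsilon\le\zeta_0/2$ and $H_1>\zeta_0$. Let $\Lambda$ bound the Hessian of $\varphi$, and put $b=K(\zeta^{3/2}-\epsilon^{3/2})$. We fix $K$, independently of $\epsilon$, so that $b(\zeta_0)\ge x$ and $3K>8n\Lambda\sqrt{\zeta_0}$.

Suppose that $u-\varphi-b$ has a positive maximum on $\epsilon\le\zeta\le\zeta_0$. It must be attained in the interior, where $\partial_\zeta u=b'>0$. At that point (A.2) gives
$$
0\le n\Lambda+b''+\omega'b'\le n\Lambda-\tfrac38K\zeta^{-1/2}<0,
$$
a contradiction. The same argument applies to $-u$, so $|u-\varphi|\le b$. On the cutoff it follows that $s^2\le1+9K^2\epsilon/4$. This is at most $L^2$ for $\epsilon<\epsilon_0$, with $\epsilon_0$ as in the lemma.

**The interior.** We use Bernstein's method on the set $\nabla u\ne0$. Let $\simeq$ denote equality up to terms linear in $\nabla s$ with locally bounded coefficients. Let $\Pi=1-\nu\nu^{T}$, let $e$ be the unit vector along $\zeta$, and let $\mathrm{II}$ be the Euclidean second fundamental form of the level sets of $u$. We have the identities
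$$
\partial_\nu\nu=\Pi\nabla\log|\nabla u|=\Pi\nabla\log s-k(e-\mu\nu),\qquad
\partial_\nu\operatorname{div}\nu=\operatorname{div}(\partial_\nu\nu)-|\mathrm{II}|^2 .
$$
The first gives $\partial_\nu\mu\simeq-k(1-\mu^2)$, and (A.3) gives $\operatorname{div}\nu\simeq-\omega'\mu$. Consequently
$$
\operatorname{div}\big(k(e-\mu\nu)\big)=k'(1-\mu^2)-k(\partial_\nu\mu+\mu\operatorname{div}\nu)\simeq(k'+k^2)(1-\mu^2)+k\omega'\mu^2 .
$$
Differentiating (A.3) along $\nu$ and inserting these relations, we obtain
$$
\alpha^{ij}\partial_i\partial_j\log s\simeq(1-\mu^2)(k'+k^2+k\omega')+\mu^2(k\omega'-\omega'')+|\mathrm{II}|^2 .
$$
The level sets have dimension $n$, so $|\mathrm{II}|^2\ge(\operatorname{div}\nu)^2/n\simeq\omega'^2\mu^2/n$. Using $\omega=n\log a$, we conclude that for some locally bounded field $Z$,
$$
\alpha^{ij}\partial_i\partial_j\log s+Z\cdot\nabla\log s\ \ge\ (1-\mu^2)\,\frac{(\Omega c')'}{\Omega c}+\mu^2\,nac\left(\frac{(1/a)'}c\right)' . \tag{A.4}
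$$
The right side is nonnegative by (2.5). If $\max s>L$, the strong maximum principle [22] makes $s$ constant on $M_1$, which contradicts the boundary estimates. Hence $s\le L$. ∎

## Appendix B. Lower bounds from strips

The following lemma allows us to prove lower bounds on $\xi$ at a fixed cutoff.

**Lemma 3.** *Suppose $-\zeta\Omega'/\Omega\ge3/4$ for $\zeta\le R_0/2d<H$. If $I(A:B)>0$ with the cutoff at $\zeta_1=R_0/4d$, then $\xi\ge\operatorname{dist}(A,B)-2R_0$.*

*Proof.* Put $h_0=R_0-R_0/2d$, and consider the cap $|y-y_0|^2+(\zeta+h_0)^2<R_0^2$ with the field $v=(\zeta+h_0,\,y-y_0)/R_0$. On the cap $(\zeta+h_0)/\zeta\ge2d$, so
$$
\operatorname{div}(\Omega v)\le\frac\Omega{R_0}\left(d-\frac{3d}2\right)<0 .
$$

We may assume $\operatorname{dist}(A,B)>2R_0$. Let $W_A$ and $W_B$ be wedges of the $R_0$-neighbourhoods of $A$ and $B$, at a cutoff $\epsilon<\zeta_1$. By Lemma 2 they contain these caps for all $y_0\in A$ and $y_0\in B$, respectively. Their cross-sections $A_1,B_1$ at depth $\zeta_1$ therefore contain $A,B$.

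Suppose the two neighbourhoods had zero mutual information. The areas bounding $W_A\cup W_B$ and $W_A\cap W_B$ sum to at most those bounding $W_A$ and $W_B$. It follows that $W_A$ and $W_B$ share neither volume nor boundary area, and that their union is a wedge. The part of a wedge deeper than $\zeta_1$ is a wedge of its cross-section. Hence $I(A_1:B_1)=0$ at cutoff $\zeta_1$, which contradicts $I(A:B)>0$. The neighbourhoods are thus not disentangled. ∎

At fixed cutoff, the ends of a long finite strip are negligible compared with its length. Since $R_0$ can be arbitrarily small, infinite strips give the bound $\xi\ge x_c$.

The strip surface that turns around at $\Omega=P$ has width and area per unit transverse volume
$$
x(P)=2\int\frac{P\,d\zeta}{\sqrt{\Omega^2-P^2}},\qquad S=P\,x(P)+2\int\sqrt{\Omega^2-P^2}\,d\zeta .
$$
Take two strips of width $l$ at separation $x=x(P)$. Their mutual information is the positive part of $2S(l)-S(2l+x)-S(x)$. As $l\to\infty$, this combination tends to
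$$
D(P)-(P+\Omega_h)\,x, \tag{B.1}
$$
where
$$
D(P)=2\int_0^H\left[\sqrt{\Omega^2-\Omega_h^2}-\sqrt{(\Omega^2-P^2)_+}\right]d\zeta=\int_{\Omega_h}^Px(P')\,dP' .
$$

**Neutral brane.** Set $r_h=1$. The width $x(P)$ is decreasing, as the series in appendix A of [4] shows, so $D$ is concave. At fixed $x$, the value (B.1) is then the maximum of that expression over $P$. Hence $x_c\ge D(P)/(P+1)$ for every $P>1$.

Since $f\le1$, the width is at least its vacuum value. Jensen's inequality then gives
$$
x(P)\ge\frac2nP^{-1/n}\int_0^{\pi/2}\sin^{1/n}\!\psi\,d\psi\ge\frac\pi n(2P)^{-1/n}.
$$
Using $T=(n+1)/4\pi$ and $2^{1/n}\le1+1/n$, we get
$$
b_d\ge\frac1{4(P+1)}\int_1^PP'^{-1/n}\,dP' .
$$
For $n\ge2$, the choice $P=6$ gives $b_d\ge(\sqrt6-1)/14>1/10$. Taking $n\to\infty$ and then $P\to\infty$ gives $\liminf b_d\ge1/4$. For $d=2$, the closed formula in [4] gives $b_2=(\log2)/2\pi>1/10$.

**Charged brane.** Again set $r_h=1$. The integrand of $D$ is at most $\min\{P,\sqrt{\Omega^2-1}\}$. Also $f\ge f_{\rm ext}$, where $f_{\rm ext}$ is the extremal blackening factor. Positivity of (B.1) therefore requires
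$$
x\le2\int_0^1\min\left\{1,\sqrt{r^{-2n}-1}\right\}\frac{dr}{\sqrt{f_{\rm ext}}} .
$$
The integrand behaves as $(1-r)^{-1/2}$ at the horizon. So $x_c$ is bounded independently of $T$.

**Equality in Theorem 1.** Take $a=1/\sinh\zeta$, $c=1$ and $H=\infty$. The hypotheses of the theorem hold, and $-\Omega'/\Omega=n\coth\zeta\ge n$ gives $\ell\le1/n$. Substituting $\sin\psi=P/\Omega$, we find
$$
x(P)=\frac2n\int_0^{\pi/2}\tanh\zeta\,d\psi,
$$
which increases strictly to $\pi/n$ as $P$ decreases to $0$. The surface of a strip wider than $\pi/n$ consists of two vertical walls, so (B.1) holds with $\Omega_h=0$. It is positive for every $P$, because $x(P)$ is decreasing. Thus $\pi/n\le\xi\le\pi\ell\le\pi/n$.

## Appendix C. Computations near extremality

Let $n\ge3$ and $r_h=1$, so that $\Omega\ge\Omega_h=1$. For $\zeta\le1/2d$ we have $r\le\zeta$ and $\sqrt f\ge3/4$, uniformly in $Q$. Hence $-\zeta\Omega'/\Omega=n\zeta\sqrt f/r\ge3/4$, and Lemma 3 applies with $R_0=1$. We work at the cutoff $\zeta_1=1/4d$, where $\Omega_1=\Omega(\zeta_1)$ is bounded uniformly in $Q$.

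**A flow that avoids a ball.** Define
$$
\kappa=\frac{n-2}{2n-2},\qquad\lambda(\zeta)=\kappa\,(H-1-\zeta)_+,\qquad R=\lambda(\zeta_1),\qquad\Theta=\min\left\{1,\left(\frac\lambda{|y|}\right)^{2n-2}\right\}.
$$
Let $\Phi$ be the radial horizontal field, regular at the origin, with $\nabla_y\cdot\Phi=\Theta$. Since $n\ge3$, the function $\Theta$ is integrable in $y$, and so $|\Phi|=O(|y|^{1-n})$.

For $|y|<\lambda$ we have $\partial_\zeta\Phi=0$. For $|y|>\lambda$, integrating $\partial_\zeta\Theta$ radially gives
$$
|\partial_\zeta\Phi|=\left(\frac\lambda{|y|}\right)^{n-1}\left[1-\left(\frac\lambda{|y|}\right)^{n-2}\right]\le\sqrt\Theta .
$$

Let $g(y)\in[0,1]$ equal $1$ for $|y|\le R'$ and $0$ for $|y|\ge2R'$, with $|\nabla g|\le2/R'$ and $R'>R$. The field
$$
J=\big(1-\nabla_y\!\cdot(g\Phi),\ g\,\partial_\zeta\Phi\big)
$$
is divergence-free. Apart from the term $\nabla g\cdot\Phi$, its squared norm is at most $(1-g\Theta)^2+g^2\Theta\le1$. That term is $O(R'^{-n})$ at fixed $T$. It occurs only for $\zeta<H-1$, where $\Omega\ge\Omega(H-1)>1$. So $J$ is a flow when $R'$ is large enough.

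This flow equals $(1,0)$ for $|y|\ge2R'$. On the cutoff, $J_\zeta$ vanishes on the ball $|y|<R$. Its total flux through the cube of side $4R'$ centred at the origin equals the volume of that cube.

**The regions.** Tile a large cube $\mathcal C$ with $N^n$ such cells, and place a copy of $J$ in each. Let $B$ be $\mathcal C$ with the central ball of radius $R$ removed from every cell. Let $A$ be the union of the concentric balls of radius $\tau R$, where $\tau<1$.

Applying (2.4) to the tiled flow and to the constant flow $(1,0)$ gives
$$
S(B)\ge|\mathcal C|,\qquad S(A)\ge|A| .
$$
The competitor $[\zeta_1,H]\times\mathcal C$ gives
$$
S(A\cup B)\le|\mathcal C|+\Omega_1\,|\mathcal C\setminus(A\cup B)|+O(N^{n-1}).
$$
Writing $V_R$ for the volume of a ball of radius $R$, we obtain
$$
I(A:B)\ge N^nV_R\left[\tau^n-\Omega_1(1-\tau^n)\right]-O(N^{n-1}).
$$
We can fix $\tau<1$, depending only on $d$, so that the bracket is positive. Then $I(A:B)>0$ for large $N$, and $\operatorname{dist}(A,B)=(1-\tau)R$. Lemma 3 gives
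$$
\xi\ge(1-\tau)\,\kappa\,(H-1-\zeta_1)-2 .
$$
Together with (4.4), this is the lower bound in (2.9). ∎
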